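\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[superscript]{cite}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\half}{\tfrac12}
\title{The higher rank dual $-1$ Hahn algebra and the general Clebsch-Gordan problem of $sl_{-1}(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\hrule
\begin{abstract}
\noindent
The Clebsch-Gordan problem of $sl_{-1}(2)$ is solved for any number $n$ of irreducible weight modules with arbitrary complex parameters. The weight spaces of their tensor product are irreducible modules of a higher rank dual $-1$ Hahn algebra $\cH_n$, and all finite-dimensional irreducible $\cH_n$-modules arise in this way. Either the total Casimir operator has no eigenvector, or the weight spaces are finite-dimensional. In the second case the product is decomposed into indecomposable summands. The intermediate Casimir operators of a coupling scheme are shown to have one-dimensional joint eigenspaces if and only if every step of the scheme involves a completely reducible module. For sequential coupling this always holds, even when the operators have Jordan blocks. The Clebsch-Gordan coefficients are given by multivariate dual $-1$ Hahn polynomials, whose difference equations are found explicitly. The dual $-1$ Hahn algebra itself is identified as a confluent form of the additive double affine Hecke algebra of type $(C_1^\vee,C_1)$.
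\end{abstract}
\hrule

\section*{Introduction}
The Hopf algebra $sl_{-1}(2)$ is the enveloping algebra of $\mathfrak{osp}(1|2)$ with its grade involution adjoined\cite{TVZ-Hopf}. The Clebsch-Gordan coefficients of two modules of its positive discrete series are dual $-1$ Hahn polynomials\cite{TVZ-Hopf,TVZ-Hahn}. Genest, Vinet and Zhedanov\cite{GVZ} explained this by showing that the operators labelling the product and coupled bases realize the algebra $\cH$ of these polynomials. They also built a five-diagonal representation of $\cH$ and asked how $\cH$ is related to double affine Hecke algebras (DAHA).

The algebra $\cH$ has since been studied through the planar Dunkl oscillator\cite{GIVZ} and through Howe duality\cite{GV}, and the unitary representations of a one-parameter version have been classified\cite{OVdJ}. Generating functions and convolution identities for the coefficients are known\cite{BV,KLV}. For several factors, De Bie and De Clercq\cite{DBDC} constructed coupled bases for the discrete series and expressed the overlaps between two \emph{coupled} bases by multivariate Bannai-Ito polynomials. All these works concern completely reducible products. Outside the unitary range, products of two irreducible highest weight modules have been treated under a non-integrality condition\cite{HW}, and Murakami\cite{Murakami} has decomposed the product of two arbitrary Verma modules of $sl(2)$.

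Here we remove both the restriction to two factors and the restrictions on the modules. We take $n$ arbitrary irreducible weight modules, describe the full symmetry algebra $\cH_n$ of their Clebsch-Gordan problem (Theorem~\ref{thm:Hn}) and find the Clebsch-Gordan series (Theorem~\ref{thm:series}). The central question is whether the intermediate Casimir operators still label the coupled states when they cannot be diagonalized. Theorem~\ref{thm:one} gives a necessary and sufficient condition, for every coupling scheme and all parameters. It shows that the sequential schemes, and only these, always work. It is akin to the cyclicity of Gaudin algebras on finite-dimensional modules\cite{MTV}. For sequential coupling we obtain the coefficients as multivariate dual $-1$ Hahn polynomials (Theorem~\ref{thm:coeff}) and derive their difference equations (Theorem~\ref{thm:diff}). The Clebsch-Gordan theorem and the five-term equation discussed by Genest, Vinet and Zhedanov are the case $n=2$, $\mu_1,\mu_2\geq0$. Their question on DAHA is answered by Theorem~\ref{thm:daha}.

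Some ingredients are adaptations of known ideas. The presentation of $\cH_n$ is a version, with anticommuting generators and central parameters, of that of the degree zero part of a rational Cherednik algebra\cite{FH,BFH}. Its irreducible modules are found by the method used for torus invariants of Weyl algebras\cite{MVdB}. The product form of the polynomials follows Tratnik\cite{Tratnik}, and their bispectrality parallels the results of Geronimo and Iliev\cite{GI}. We give all the proofs.

The outline is the following. Section 1 introduces the modules and the polynomials. Section 2 describes $\cH_n$ and the link with DAHA. Section 3 solves the Clebsch-Gordan problem. Section 4 realizes $\cH_n$ by Dunkl shift operators. A short conclusion follows.

\section{Weight modules of $sl_{-1}(2)$ and dual $-1$ Hahn polynomials}
\subsection{The algebra $sl_{-1}(2)$ and its weight modules}
The complex algebra $\cU=sl_{-1}(2)$ has generators $A_0,A_\pm,R$ and relations
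\begin{align}
[A_0,A_\pm]=\pm A_\pm,\quad \{A_+,A_-\}=2A_0,\quad [A_0,R]=0,\quad \{A_\pm,R\}=0,\quad R^2=1 .
\end{align}
The element $S=\half([A_+,A_-]+1)$ commutes with $A_0,R$ and anticommutes with $A_\pm$. The Casimir operator $Q=SR$ is central, and
\begin{align}\label{eq:AA}
A_+A_-=A_0-\half+S,\qquad A_-A_+=A_0+\half-S .
\end{align}
Let $\cC=\C[A_0,Q]\otimes\C[R]/(R^2-1)$. By the Poincar\'e-Birkhoff-Witt theorem, $\cU$ is a free $\cC$-module with basis $1$, $A_+^r$, $A_-^r$ $(r\geq1)$.

A \emph{weight module} is a module on which $A_0$ is diagonalizable. The module induced from a character of $\cC$ has one-dimensional weight spaces, and therefore a unique irreducible quotient. Every irreducible weight module is such a quotient. It is thus a string of one-dimensional weight spaces on which $R$ alternates in sign, and $A_\pm$ act non-trivially between any two neighbours. The string may be bounded below, above, on both sides or on neither; in the last case the module is called \emph{dense}. By \eqref{eq:AA}, it carries a non-degenerate symmetric bilinear form for which the weight spaces are orthogonal and $A_+$, $A_-$ are mutually adjoint.

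For $\epsilon=\pm1$ and $\mu\in\C$, the Verma module $M(\epsilon,\mu)$ has the basis $e_m=A_+^me_0$, $m\geq0$, with
\begin{align}
A_0e_m=(m+\mu+\half)e_m,\qquad Re_m=\epsilon(-1)^me_m,\qquad A_-e_m=[m]_\mu e_{m-1},
\end{align}
where $[m]_\mu=m+\mu(1-(-1)^m)$. On it, $Q=-\epsilon\mu$. It is reducible exactly when $\mu$ belongs to
\[
\Lambda=\{-\half,-\tfrac32,-\tfrac52,\dots\}.
\]
Its irreducible quotient is denoted $L(\epsilon,\mu)$. For $\mu=-\ell-\half\in\Lambda$, this quotient has the weights $-\ell,\dots,\ell$, and the kernel is the Verma module generated by $e_{2\ell+1}$. A finite-dimensional irreducible module is determined by its Casimir value $\epsilon(\ell+\half)$.

\subsection{Tensor products}
Let $h_i,A^{(i)}_\pm,R_i,S_i,Q_i$ be the copies of $A_0,A_\pm,R,S,Q$ in the $i$th factor of $\cU^{\otimes n}$, $n\geq2$. The operators $a_i^\pm=A_\pm^{(i)}R_{i+1}\cdots R_n$ anticommute with $a_j^+$ and $a_j^-$ for $j\neq i$. For every non-empty subset $I$ of $[n]=\{1,\dots,n\}$, the elements
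\begin{align}
h_I=\sum_{i\in I}h_i,\qquad a_I^\pm=\sum_{i\in I}a_i^\pm,\qquad R_I=\prod_{i\in I}R_i
\end{align}
obey the relations of $\cU$. For $I=[n]$ they form the iterated coproduct. With $E_{ij}=a_i^+a_j^-$, the corresponding elements $S_I$ and $Q_I=S_IR_I$ are given by
\begin{align}\label{eq:SI}
S_I=\sum_{i,j\in I,\ i\neq j}E_{ij}+\sum_{i\in I}S_i-\frac{|I|-1}{2}.
\end{align}
If $J$ contains $I$ or is disjoint from it, then $Q_I$ commutes with $h_J$, $a_J^\pm$, $R_J$ and $Q_J$.

Two symmetries will be used. The \emph{flip} exchanges two adjacent factors, with a minus sign when $R=-1$ on both; it exchanges the corresponding $a_i^\pm$. The automorphism $\omega:(A_0,A_+,A_-,R)\mapsto(-A_0,A_-,-A_+,R)$, applied to all the factors, fixes every $Q_I$ and exchanges lowest and highest weight modules.

From now on $V_1,\dots,V_n$ are irreducible weight modules, $V=V_1\otimes\cdots\otimes V_n$, and $W$ denotes a non-zero eigenspace of $h_{[n]}$ in $V$. The operator $R_{[n]}$ is a scalar on $W$. For the product of the bilinear forms, $a_i^+$ and $a_i^-$ are mutually adjoint, so all the $Q_I$ are self-adjoint.

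\subsection{Dual $-1$ Hahn polynomials}
Define $p_m=p_m(x;s,\lambda,\mu)$ by $p_{-1}=0$, $p_0=1$ and
\begin{align}\label{eq:rec}
xp_m=p_{m+1}+(-1)^m(s-\mu)\,p_m+[m]_\mu\big(\lambda-m+\half-(-1)^ms\big)\,p_{m-1}.
\end{align}
For $\lambda=N+\mu'+\half$ and $s=-(-1)^N\mu'$, the last coefficient is $[m]_\mu[N-m+1]_{\mu'}$. Then $2^mp_m(\frac{y+1}2)$ is the monic dual $-1$ Hahn polynomial in $y$, with $\xi=\mu$ and $\zeta=\mu'$ in the notation of Genest, Vinet and Zhedanov\cite{GVZ}.

Now fix complex numbers $s,\lambda,\mu_2,\dots,\mu_n$. For a multi-index $\m=(m_2,\dots,m_n)$ put
\[
x_1=s,\qquad \lambda_k=\lambda+\sum_{j=2}^k(\mu_j+\half),\qquad \bar m_k=m_{k+1}+\dots+m_n,\qquad |\m|=\bar m_1 .
\]
We define the \emph{multivariate dual $-1$ Hahn polynomials} by
\begin{align}\label{eq:multi}
\cP_\m(x_2,\dots,x_n)=\prod_{k=2}^np_{m_k}\Big((-1)^{\bar m_k}x_k+\half;\ (-1)^{\bar m_k}x_{k-1},\ \lambda_{k-1}-\bar m_k,\ \mu_k\Big).
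\end{align}
In the lexicographic order with $x_n>\dots>x_2$, the leading term of $\cP_\m$ is $\pm x_2^{m_2}\cdots x_n^{m_n}$. The $\cP_\m$ therefore form a basis of $\C[x_2,\dots,x_n]$ for all values of the parameters.

\section{The algebra $\cH_n$}
\subsection{Relations and irreducible representations}
Let $\cC_n=\cC^{\otimes n}$, and put $\alpha_j^+=a_j^+a_j^-=h_j-\half+S_j$ and $\alpha_j^-=a_j^-a_j^+=h_j+\half-S_j$. Anticommuting the $a_i^\pm$ gives
\begin{gather}
[h_k,E_{ij}]=(\delta_{ki}-\delta_{kj})E_{ij},\qquad R_kE_{ij}=(-1)^{\delta_{ki}+\delta_{kj}}E_{ij}R_k,\qquad[Q_k,E_{ij}]=0,\label{eq:H1}\\
E_{ij}E_{ji}=\alpha_i^+\alpha_j^-,\qquad E_{ij}E_{jk}=\alpha_j^-E_{ik},\qquad E_{jk}E_{ij}=-\alpha_j^+E_{ik}\qquad(i,j,k\text{ distinct}),\label{eq:H2}
\end{gather}
and, when $\{i,k\}\cap\{j,l\}=\emptyset$,
\begin{align}\label{eq:H3}
E_{ij}E_{kl}=-E_{il}E_{kj}\quad(j\neq l),\qquad E_{ij}E_{kl}=-E_{kj}E_{il}\quad(i\neq k).
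\end{align}
Let $\cH_n$ be the abstract algebra generated by $\cC_n$ and symbols $E_{ij}$, $i\neq j$, subject to \eqref{eq:H1}--\eqref{eq:H3}. We show that it is the whole centralizer of $h_{[n]}$ in $\cU^{\otimes n}$.

Say that $E_{ij}$ and $E_{kl}$ \emph{meet} if $j=k$ or $i=l$. By \eqref{eq:H3}, letters that do not meet commute up to a sign. If a word in the $E_{ij}$ contains letters that meet, a closest such pair can therefore be made adjacent, and \eqref{eq:H2} shortens the word. In a word where no letters meet, \eqref{eq:H3} permutes the first indices and the second indices independently. Such a word is determined up to a sign by its weight $\beta\in\mathbb{Z}^n$ under $h_1,\dots,h_n$; call it $E_\beta$. Hence $\cH_n=\sum_\beta\cC_nE_\beta$, where $\sum_i\beta_i=0$. In $\cU^{\otimes n}$, the word $E_\beta$ becomes $\pm\prod_i(a_i^\pm)^{|\beta_i|}$, the superscript being the sign of $\beta_i$. These monomials form a $\cC_n$-basis of the centralizer, which proves the claim. Moreover, the $E_{ij}$ are the components of $S_{[n]}$ of distinct non-zero weights, so $\cC_n$ and $Q_{[n]}$ generate $\cH_n$.

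The space $W$ has a basis of product vectors, labelled by the integer points of a product of intervals that have a fixed sum of coordinates. The $h_i$ separate these vectors, so every $\cH_n$-submodule is spanned by some of them. Given two distinct labels, a suitable $E_{ij}$ moves the first one step towards the second with a non-zero coefficient. Thus $W$ is irreducible.

Conversely, the $\cH_n$-module induced from a character of $\cC_n$ is spanned by the vectors $E_\beta\otimes1$, which have distinct weights. It has therefore a unique irreducible quotient. Choose $V_i$ to contain the $i$th component of the character. The space $W$ containing the corresponding product vector must then be this quotient. We have proved the following.

\begin{theorem}\label{thm:Hn}
The algebra $\cH_n$ is isomorphic to the centralizer of $h_{[n]}$ in $\cU^{\otimes n}$, and is generated by the $h_i,R_i,Q_i$ and $Q_{[n]}$. Every weight space $W$ is an irreducible $\cH_n$-module. Every irreducible $\cH_n$-module containing a common eigenvector of $\cC_n$, in particular every finite-dimensional one, is isomorphic to such a $W$.
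\end{theorem}

\subsection{The case $n=2$ and double affine Hecke algebras}
The centrally extended dual $-1$ Hahn algebra\cite{GVZ,GV} $\cH$ is generated by $K_0,K_\pm,P$ and central elements $\nu,\chi$, with
\begin{gather}
P^2=1,\qquad[K_0,P]=0,\qquad\{K_\pm,P\}=0,\label{eq:K1}\\
[K_0,K_\pm]=\pm K_\pm,\qquad[K_+,K_-]=2(K_0+\nu K_0P+\chi P).\label{eq:K2}
\end{gather}
In terms of the generators in the last section of Genest, Vinet and Zhedanov\cite{GVZ}, $K_0=\widetilde K_1$ and $K_\pm=\widetilde K_2\pm\widetilde K_3$. The last relation says that there is an element $\Omega$ such that
\begin{align}\label{eq:Omega}
K_\pm K_\mp=\Omega\pm\chi P-\big(K_0\mp\half(1+\nu P)\big)^2 .
\end{align}
Computing $K_\pm K_\mp K_\pm$ in two ways shows that $\Omega$ is central.

Put $h=h_1+h_2$ and $\delta=Q_1-Q_2R_1R_2$. By \eqref{eq:H2}, these relations hold in $\cH_2$ for
\begin{gather*}
K_0=\half(h_1-h_2),\qquad K_+=E_{12},\qquad K_-=E_{21},\qquad P=R_1,\\
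\nu=-Q_1-Q_2R_1R_2,\qquad\Omega\pm\chi=\tfrac14(h\pm\delta)^2 .
\end{gather*}
By \eqref{eq:Omega}, $\cH$ is spanned by the elements $f(\nu,\Omega+\chi,\Omega-\chi,K_0)P^aK_\pm^r$, with $f$ a polynomial, $a\in\{0,1\}$ and $r\geq0$. On the other hand, $\cC_2$ is the polynomial ring in $\nu,h+\delta,h-\delta,K_0$ over the group algebra generated by $P$ and $R_1R_2$. By Theorem~\ref{thm:Hn}, the map $\cH\to\cH_2$ is therefore injective, and $\cH_2$ is obtained by adjoining the central elements $h\pm\delta$ and $R_1R_2$.

We come to DAHA. For $\tau\in\C$, let $\mathfrak h_\tau$ be generated by $Y_1,Y_2,P$, with $P^2=1$ and
\begin{align}\label{eq:daha}
Y_1^2,\qquad Y_2^2,\qquad\{X,P\}+\tau X^2\qquad\text{central, where }X=Y_1+Y_2+1 .
\end{align}
The universal additive DAHA of type $(C_1^\vee,C_1)$ is generated by four elements with sum $-1$ and central squares\cite{Huang}; it is known to underlie the Bannai-Ito algebra\cite{GVZ-Wilson}. For $\tau\neq0$, the elements $Y_1$, $Y_2$, $P/\tau$ and $-X-P/\tau$ identify $\mathfrak h_\tau$ with the quotient of this DAHA in which the third square equals $\tau^{-2}$. Thus $\mathfrak h_0$ is a confluent additive DAHA, in the spirit of Mazzocco's confluent Cherednik algebras\cite{Mazzocco}.

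In $\cH$, let $\pi_\pm=\half(1\pm P)$ and $Y_i=O_i+D_i$, where
\begin{align}\label{eq:Y}
\begin{aligned}
O_1&=K_-\pi_++K_+\pi_-,&\qquad D_1&=P(K_0-\nu/2)-\half,\\
O_2&=K_+\pi_++K_-\pi_-,&\qquad D_2&=-P(K_0+\nu/2)-\half .
\end{aligned}
\end{align}
Then $X=K_++K_--\nu P$ and $\{X,P\}=-2\nu$. Given \eqref{eq:K1}, multiplication by $\pi_\pm$ shows that $[K_0,K_\pm]=\pm K_\pm$ is equivalent to $\{O_1,D_1\}=\{O_2,D_2\}=0$. In the same way, \eqref{eq:Omega} is then equivalent to $Y_1^2=\Omega+\chi$ and $Y_2^2=\Omega-\chi$. This gives a homomorphism $\mathfrak h_0\to\cH$.

Conversely, in $\mathfrak h_0$, split $Y_i$ into its part $D_i$ commuting with $P$ and its part $O_i$ anticommuting with $P$. Put $\nu=-\half\{X,P\}$, so that $D_1+D_2+1=-\nu P$. Then \eqref{eq:Y} can be solved uniquely for $K_0,K_\pm$ obeying \eqref{eq:K1}. Since $Y_i^2$ commutes with $P$, one has $\{O_i,D_i\}=0$. The equivalences above give \eqref{eq:K2} with $\chi=\half(Y_1^2-Y_2^2)$, and hence the inverse homomorphism.

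\begin{theorem}\label{thm:daha}
The algebra $\cH$ is isomorphic to the confluent additive DAHA $\mathfrak h_0$. It embeds in $\cU\otimes\cU$, and the centralizer $\cH_2$ is obtained from it by adjoining central square roots of $Y_1^2$ and $Y_2^2$ and a central involution.
\end{theorem}

\section{The Clebsch-Gordan problem}
\subsection{The products that have a coupled basis}
Suppose that $V_i$ is unbounded above and $V_j$ is unbounded below for some $i\neq j$. Then $E_{ij}$ is injective and raises $h_i-h_j$ by $2$, whereas the other terms of $S_{[n]}$ in \eqref{eq:SI} raise it by at most $1$. Let $w\in W$ be non-zero, and let $w'$ be its component on which $h_i-h_j$ has the largest real part. The component $E_{ij}w'\neq0$ of $S_{[n]}w$ does not occur in $w$. Hence \emph{$Q_{[n]}$ has no eigenvector}, every $W$ is infinite-dimensional, and $V$ has no irreducible submodule.

If there is no such pair, then up to $\omega$ one of the following holds:
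\begin{itemize}
\item[(L)] $V_i=L(\epsilon_i,\mu_i)$ for all $i$;
\item[(D)] one factor is dense and the others are finite-dimensional.
\end{itemize}
In both cases the weight spaces are finite-dimensional. We assume (L) or (D) in the rest of this section. We write $d_i=\dim V_i\leq\infty$, $V_I=\bigotimes_{i\in I}V_i$ and, in case (L),
\[
\epsilon_I=\prod_{i\in I}\epsilon_i,\qquad\mu_I=\sum_{i\in I}\mu_i+\frac{|I|-1}2 .
\]
An infinite-dimensional factor $V_i$ is unbounded above, so $a_i^+$ is injective. Looking at the component of highest $h_i$-weight, and then taking adjoints, one finds that
\begin{align}\label{eq:surj}
\dim V_I=\infty\quad\Longrightarrow\quad A_+\text{ is injective and }A_-\text{ is surjective on }V_I .
\end{align}

\subsection{The Clebsch-Gordan series}
Consider first two finite-dimensional factors. Counting weights gives composition factors of dimensions $d_1+d_2-1,\ d_1+d_2-3,\dots,|d_1-d_2|+1$. Their Casimir values are distinct, so the product is their direct sum, as is well known\cite{SNR}. By iteration, a finite-dimensional $V$ is completely reducible.

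Next take case (L) with an infinite-dimensional factor, which flips allow us to place first. Then $V_1$ is a Verma module. In any product $M(\epsilon,\mu)\otimes L(\epsilon',\mu')$, the vectors $A_+^r(e_0\otimes e_i)$ form a basis, by triangularity. Those with $i\leq j$ span a submodule, and the successive quotients are $M((-1)^j\epsilon\epsilon',\mu+\mu'+j+\half)$. Iterating, we obtain a filtration of $V$ which is finite on each weight space and stable under all the $Q_{[k]}$. Its quotients are labelled by the $\m$ with $0\leq m_k<d_k$, and on the quotient $\m$,
\begin{align}\label{eq:flag}
Q_{[k]}=-(-1)^{j_k}\epsilon_{[k]}(\mu_{[k]}+j_k),\qquad j_k=m_2+\dots+m_k .
\end{align}
Put $\mu=\mu_{[n]}$ and $M_j=M((-1)^j\epsilon_{[n]},\mu+j)$. The quotient $\m$ is $M_{|\m|}$, so $M_j$ occurs $c_j$ times, where
\begin{align}
\sum_{j\geq0}c_jz^j=(1-z)\prod_{i=1}^n\ \sum_{0\leq r<d_i}z^r .
\end{align}
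The Casimir values of $M_j$ and $M_{j'}$, $j\neq j'$, agree exactly when $j+j'=-2\mu$ is odd.

Let $B$ be a generalized eigenspace of $Q_{[n]}$ and $B_N$ its part of weight $\mu+\half+N$. It is a direct summand of $V$, so the conclusion of \eqref{eq:surj} holds on $B$. If the eigenvalue belongs to a single index $j$, then $\dim B_N=c_j$ for $N\geq j$ and $B_N=0$ otherwise. Thus $A_-B_j=0$ and $B=\bigoplus_rA_+^rB_j$ is a sum of $c_j$ copies of $M_j$.

Suppose instead that the eigenvalue belongs to $j<j'$, and let $d=j'-j$. Then $\dim B_N$ is $c_j$ for $j\leq N<j'$ and $c_j+c_{j'}$ for $N\geq j'$. Choose a basis $b_\alpha$ of $B_j$. Each $b_\alpha$ generates a copy of $M_j$, and $A_-A_+^db_\alpha=0$ because $[d]_{\mu+j}=0$. By surjectivity there are $f_\alpha\in B_{j'}$ with
\begin{align}\label{eq:T}
A_-f_\alpha=A_+^{d-1}b_\alpha .
\end{align}
The kernel of $A_-$ in $B_{j'}$ has dimension $c_{j'}$. Complete the vectors $A_+^db_\alpha$ to a basis of it by $c_{j'}-c_j$ vectors $g_\beta$. The vectors $A_+^rb_\alpha$, $A_+^rf_\alpha$, $A_+^rg_\beta$ $(r\geq0)$ then form a basis of $B$.

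Each $g_\beta$ generates a copy of $M_{j'}$. Each $f_\alpha$ generates a copy of the module $T_j$ that has the basis $A_+^rb,A_+^rf$ and is defined by $A_-b=0$ and \eqref{eq:T}. It is an extension of $M_{j'}$ by $M_j$. On the weight space of $T_j$ containing $f$, the operator $A_+A_-$ is non-zero and nilpotent, so $Q$ is a Jordan block of size two. This weight space lies in one summand of any decomposition, and so $T_j$ is indecomposable.

\begin{theorem}\label{thm:series}
In case (L), let $V$ be infinite-dimensional. If $\mu_{[n]}\notin\Lambda$, then $V\cong\bigoplus_{j\geq0}c_jM_j$. If $\mu_{[n]}=-\ell-\half\in\Lambda$, then
\[
V\cong\bigoplus_{j=0}^{\ell}c_jT_j\ \oplus\ \bigoplus_{j>\ell}(c_j-c_{2\ell+1-j})M_j ,
\]
where $c_j=0$ for $j<0$. All the $M_j$ that appear are irreducible. Since $c_0=1$, the module $V$ is completely reducible if and only if $\mu_{[n]}\notin\Lambda$.
\end{theorem}

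The series in case (D) is given at the end of this section.

\subsection{The recurrence relation}
Let $I,J$ be disjoint, and let $w$ be a vector in any $\cU^{\otimes n}$-module such that
\[
a_J^-w=0,\qquad h_Jw=(\mu+\half)w,\qquad h_Iw=\lambda w,\qquad R_Iw=\rho w .
\]
Put $w_m=(a_J^+a_I^-)^mw$. One has
\[
S_{I\cup J}+\half=a_J^+a_I^-+a_I^+a_J^-+S_I+S_J .
\]
On $w_m$, the operator $S_I$ acts as $(-1)^m\rho Q_I$ and $S_J$ as $-(-1)^m\mu$. Furthermore $a_I^+a_J^-w=0$, and \eqref{eq:AA} gives, for $m\geq1$,
\[
a_I^+a_J^-w_m=(a_I^+a_I^-)(a_J^-a_J^+)w_{m-1}=[m]_\mu\big(\lambda-m+\half-(-1)^m\rho Q_I\big)w_{m-1}.
\]
Since $Q_I$ commutes with all these operators, comparison with \eqref{eq:rec} yields
\begin{align}\label{eq:chain}
(a_J^+a_I^-)^mw=p_m\big(S_{I\cup J}+\half;\ \rho Q_I,\ \lambda,\ \mu\big)\,w .
\end{align}
If $w$ is an eigenvector of $R_{I\cup J}$, then $S_{I\cup J}$ may be replaced here by the corresponding multiple of $Q_{I\cup J}$. No diagonalizability of $Q_I$ has been assumed.

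\subsection{Coupling schemes with multiplicity one}
A \emph{coupling scheme} is a complete bracketing of $V_1\otimes\cdots\otimes V_n$. Each of its $n-1$ steps couples two modules $V_I$ and $V_J$ and has the Casimir operator $Q_{I\cup J}$. These operators generate a commutative algebra $\cA$. We write $\cA_I$ for the algebra of the steps inside $V_I$. The scheme is \emph{sequential} if at each step $I$ or $J$ has a single element. Consider the properties:
\begin{itemize}
\item[(a)] every weight space $W$ is a cyclic $\cA$-module;
\item[(b)] every joint eigenspace of $\cA$ in every $W$ is one-dimensional;
\item[(c)] at each step, at least one of $V_I$, $V_J$ is completely reducible.
\end{itemize}
We prove that they are equivalent.

\medskip\noindent\emph{(a) implies (b).} The operators of $\cA$ are self-adjoint. The joint eigenspace attached to a maximal ideal $\mathfrak m$ of $\cA$ is therefore the orthogonal complement of $\mathfrak mW$. When $W$ is cyclic, $\mathfrak mW$ has codimension at most one.

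\medskip\noindent\emph{(c) implies (a).} If $V$ is finite-dimensional, each step splits a product of two irreducible modules into summands with distinct Casimir values. The joint spectrum on $W$ is then simple, and $W$ is cyclic.

Otherwise we use induction on $n$, the case of one factor being trivial. Let the last step be $V=V_I\otimes V_J$. Finite-dimensional products are completely reducible, so after a flip we may assume that $V_I$ is infinite-dimensional and $V_J$ is completely reducible. All the factors of $V_J$ are then bounded below. Write
\[
V_J=\bigoplus_LL\otimes B_L,\qquad B_L=\mathrm{Hom}_{\cU}(L,V_J),
\]
where the $L$ are distinct irreducible lowest weight modules. By Section 3.2, they have distinct Casimir values. As an $\cA_J$-module, $B_L$ is a direct summand of a weight space of $V_J$, so it is cyclic by induction.

The space $W$ is the direct sum of the spaces $W_L\otimes B_L$, where $W_L$ is a weight space of $V_I\otimes L$. These summands are separated by $Q_J$. It is thus enough to show that $W_L$ is cyclic over $\cA_I[Q_{I\cup J}]$.

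Let $U$ be the weight space of $V_I$ for which $U\otimes e_0\subset W_L$. By \eqref{eq:surj}, $W_L$ is spanned by the vectors $A_-^mu\otimes e_m$ with $u\in U$. By \eqref{eq:chain}, each of them is obtained from $u\otimes e_0$ by a polynomial in $Q_{I\cup J}$ and $Q_I$. Hence $U\otimes e_0$ generates $W_L$. Since $U$ is cyclic over $\cA_I$ by induction, (a) follows.

\medskip\noindent\emph{(b) implies (c).} Suppose that at some step neither $V_I$ nor $V_J$ is completely reducible. Both are infinite-dimensional, so we are in case (L), and $\mu_I,\mu_J\in\Lambda$ by Theorem~\ref{thm:series}. By \eqref{eq:surj}, the lowest vector of $V_I$ generates a Verma module $M_I$, on which $\cA_I$ acts by scalars. It contains a Verma submodule $M_I'$ starting $r_I=-2\mu_I\geq1$ levels higher. Define $M_J$, $M_J'$ and $r_J$ likewise, and let $N=\max(r_I,r_J)$.

At levels $N$ and $N-1$, the module $M_I'\otimes M_J$ has dimensions $N-r_I+1$ and $N-r_I$. It therefore contains a non-zero vector of level $N$ annihilated by $a_{I\cup J}^-$. So does $M_I\otimes M_J'$. The two vectors are independent, since the intersection $M_I'\otimes M_J'$ starts at level $r_I+r_J>N$.

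Tensor both vectors with the lowest vectors of all the other factors. The Casimir operators of steps inside $I$, inside $J$, or disjoint from $I\cup J$ act on both by the same scalars. If $I'\supseteq I\cup J$, both are annihilated by $a_{I'}^-$, so that $Q_{I'}$ acts on both as the same scalar $(\half-h_{I'})R_{I'}$. This contradicts (b).

\medskip
A sequential scheme satisfies (c), since each $V_i$ is irreducible. Any other scheme has a step with $|I|,|J|\geq2$, and one can then choose all $\mu_i\notin\Lambda$ with $\mu_I=\mu_J=-\half$. Finally, a commutative algebra with a cyclic vector acts by its regular representation and is its own commutant. We have established the following result.

\begin{theorem}\label{thm:one}
Let $V$ be a product of irreducible weight modules. If its weight spaces are infinite-dimensional, $Q_{[n]}$ has no eigenvector. If they are finite-dimensional, the properties (a), (b), (c) are equivalent for every coupling scheme. When they hold, the image of $\cA$ in $\mathrm{End}\,W$ is maximal commutative and $W$ is its regular representation.

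They fail exactly when, up to $\omega$, case (L) holds and some step couples two infinite-dimensional modules $V_I,V_J$ with $\mu_I,\mu_J\in\Lambda$. A scheme has these properties for all products with finite-dimensional weight spaces if and only if it is sequential.
\end{theorem}

By Theorem~\ref{thm:Hn}, it follows that $Q_{[2]},\dots,Q_{[n]}$ have a cyclic vector and one-dimensional joint eigenspaces in \emph{every} finite-dimensional irreducible $\cH_n$-module.

\subsection{The Clebsch-Gordan coefficients}
Up to flips, a sequential scheme has the Casimir operators $Q_{[2]},\dots,Q_{[n]}$. Assume first that $V_1$ is infinite-dimensional, so that $V_k=L(\epsilon_k,\mu_k)$ for $k\geq2$. Since $V_1$ is unbounded above, $W$ contains a vector $v=u\otimes e_0\otimes\cdots\otimes e_0$, which we normalize by $\langle v,v\rangle=1$. Define
\[
h_1v=\lambda v,\qquad S_1v=sv,\qquad R_{[k]}v=\rho_kv,\qquad x_k=\rho_kQ_{[k]} .
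\]
Thus $x_1=s$, and $x_2,\dots,x_n$ are commuting operators. Let
\begin{align}
v_\m=E_{21}^{m_2}\cdots E_{n1}^{m_n}\,v=\pm A_-^{|\m|}u\otimes e_{m_2}\otimes\cdots\otimes e_{m_n}.
\end{align}
The vector $w=E_{k+1,1}^{m_{k+1}}\cdots E_{n1}^{m_n}v$ is annihilated by $a_2^-,\dots,a_k^-$. Hence $E_{k1}^mw=(a_k^+a_{[k-1]}^-)^mw$. On $w$ one has
\[
h_{[k-1]}=\lambda_{k-1}-\bar m_k,\qquad R_{[k-1]}=(-1)^{\bar m_k}\rho_{k-1},\qquad R_{[k]}=(-1)^{\bar m_k}\rho_k .
\]
By \eqref{eq:chain} with $I=[k-1]$ and $J=\{k\}$, the operator $E_{k1}^{m_k}$ acts on $w$ as the $k$th factor of \eqref{eq:multi}. Applying this for $k=2,\dots,n$ gives
\begin{align}\label{eq:main}
v_\m=\cP_\m(x_2,\dots,x_n)\,v .
\end{align}
This computation did not use the irreducibility of the factors.

In case (L), let $N$ be the level of $u$, so that $\lambda=N+\mu_1+\half$ and $s=-(-1)^N\mu_1$. The non-zero $v_\m$ are those with $\m$ in
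\[
\Sigma=\{\m:\ m_k<d_k\text{ for }2\leq k\leq n,\ \ |\m|\leq N\}.
\]
In case (D) the condition on $|\m|$ is dropped. These vectors form an orthogonal basis of $W$, and by \eqref{eq:AA},
\begin{align}
\cN_\m=\langle v_\m,v_\m\rangle=\prod_{r=1}^{|\m|}\big(\lambda-r+\half-(-1)^rs\big)\ \prod_{k=2}^n\prod_{r=1}^{m_k}[r]_{\mu_k}.
\end{align}
Since the $\cP_\m$ form a basis of all polynomials, the kernel of $f\mapsto f(x)v$ is the span $\mathcal I$ of the $\cP_\m$ with $\m\notin\Sigma$. In particular this span is an ideal.

In case (L), \eqref{eq:flag} shows that the joint eigenvalues of $x_2,\dots,x_n$ on $W$, counted with algebraic multiplicity, are the points $\xi(\m)$, $\m\in\Sigma$, where
\begin{align}\label{eq:grid}
\xi_k(\m)=-(-1)^{N-j_k}(\mu_{[k]}+j_k),\qquad j_k=m_2+\dots+m_k .
\end{align}
The same holds in case (D) if one puts $\mu_1=-s$ and takes $N$ even in \eqref{eq:grid}. Indeed, for finite $d_2,\dots,d_n$, the matrices of the $x_k$ in the basis $\cP_\m$, $m_k<d_k$, are polynomial in $(\lambda,s)$. The characteristic polynomial of any linear combination of them is therefore determined by the Zariski dense set of pairs $(\lambda,s)$ coming from case (L) with $N$ large and even.

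If $\xi$ is a joint eigenvalue, the polynomials of $\mathcal I$ vanish at $\xi$. The vector
\begin{align}\label{eq:psi}
\psi_\xi=\sum_{\m\in\Sigma}\frac{\cP_\m(\xi)}{\cN_\m}\,v_\m
\end{align}
then satisfies $\langle\psi_\xi,f(x)v\rangle=f(\xi)$ for every polynomial $f$. By self-adjointness it is the joint eigenvector. In the same way, the generalized eigenspace corresponds to the linear forms on $\C[x]/\mathcal I$ that vanish on a power of the maximal ideal of $\xi$. It is obtained by replacing $\cP_\m(\xi)$ in \eqref{eq:psi} by $(\partial\cP_\m)(\xi)$, where $\partial$ runs over the constant coefficient differential operators such that $(\partial f)(\xi)=0$ for all $f\in\mathcal I$.

\begin{theorem}\label{thm:coeff}
In cases (L) and (D), let $V_1$ be infinite-dimensional. Then $W\cong\C[x_2,\dots,x_n]/\mathcal I$. The intermediate Casimir operators act by multiplication, and the product basis consists of the multivariate dual $-1$ Hahn polynomials $\cP_\m$, $\m\in\Sigma$. The joint spectrum is \eqref{eq:grid} and the coupled vectors are \eqref{eq:psi}.

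The operators are diagonalizable on $W$ if and only if the points \eqref{eq:grid} are distinct; this holds for every $W$ when no $\mu_{[k]}$, $k\geq2$, lies in $\Lambda$. In that case, with $\varpi_\xi^{-1}=\sum_{\m\in\Sigma}\cP_\m(\xi)^2/\cN_\m$,
\[
\sum_\xi\varpi_\xi\,\cP_\m(\xi)\cP_{\m'}(\xi)=\cN_\m\,\delta_{\m\m'}\qquad(\m,\m'\in\Sigma),
\]
and the normalized Clebsch-Gordan coefficients are $\sqrt{\varpi_\xi/\cN_\m}\;\cP_\m(\xi)$, up to signs.
\end{theorem}

For the second paragraph, note that each joint eigenspace is a line. If $\xi(\m)=\xi(\m')$ and $k$ is the first index with $m_k\neq m_k'$, then $j_k+j_k'=-2\mu_{[k]}$ is odd, so $\mu_{[k]}\in\Lambda$. The orthogonality relation is the expansion of $\langle v_\m,v_{\m'}\rangle$ in the orthogonal basis $\psi_\xi$.

Leading finite-dimensional factors are dealt with by coupling them first, two at a time. A weight space of two such factors has a basis $E_{21}^mw$, where $w$ is annihilated by $a_2^-$ or by $a_1^+$. The second case reduces to the first under $\omega$ and the flip, so by \eqref{eq:chain} these coefficients are again values of the $p_m$. Each irreducible summand obtained is then flipped with the first infinite-dimensional factor, if there is one, and Theorem~\ref{thm:coeff} applies.

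It remains to give the series in case (D). Coupling the finite-dimensional factors reduces it to $n=2$, with $V_1$ dense. There $A_-$ is bijective, by \eqref{eq:surj} and equality of dimensions, and $A_+=(A_0-\half+QR)A_-^{-1}$. Submodules of $V$ thus correspond to $Q$-stable subspaces of one weight space, on which $Q$ is cyclic. Hence $V$ has one indecomposable summand for each distinct value among $(-1)^j(\mu_{[2]}+j)$, $0\leq j<d_2$. The summand is irreducible if the value occurs once, and has length two if it occurs twice.

\section{A ``dual'' representation of $\cH_n$ by Dunkl shift operators}
By \eqref{eq:main} and \eqref{eq:SI}, the product $x_k\cP_\m$ is a combination of polynomials whose labels differ from $\m$ in at most two entries, each by at most one. These are the recurrence relations. We now find the difference equations, by computing the action of $h_{[i]}$ and $R_{[i]}$ on polynomials. The method is the Wigner-Eckart one, applied to a three-component tensor operator.

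\subsection{A tensor operator}
Let $\lambda,s,\mu_2,\dots,\mu_n$ be arbitrary. We now take $V_k=M(1,\mu_k)$ for $k\geq2$, and for $V_1$ the module with basis $u_r$, $r\in\mathbb{Z}$, and
\begin{gather*}
A_0u_r=(\lambda-r)u_r,\qquad Ru_r=(-1)^ru_r,\qquad A_-u_r=u_{r+1},\\
A_+u_{r+1}=\big(\lambda-r-\half+(-1)^rs\big)u_r .
\end{gather*}
These modules need not be irreducible. Let $V^{(k)}$ be the subspace of $V$ in which the factors after the $k$th are in their lowest state. By \eqref{eq:main}, each weight space of $V^{(k)}$ is freely generated over $\C[Q_{[2]},\dots,Q_{[k]}]$ by one of the vectors $u_r\otimes e_0\otimes\cdots\otimes e_0$. Hence $a^-=a_{[n]}^-$ is bijective on $V^{(k)}$, where it agrees with $a_{[k]}^-$. We identify the weight space with $r=0$ with $W^{(k)}=\C[x_2,\dots,x_k]$. On it, $S_{[k]}=x_k$ and $h_{[k]}=\lambda_k$.

Fix $i<n$, write $I=[i]$, and put
\[
Z_\pm=a_I^\pm R_I,\qquad Z_0=R_I-2Q_I .
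\]
For $k\geq i$, the defining relations give
\[
\{a_{[k]}^\pm,Z_\pm\}=0,\qquad\{a_{[k]}^\mp,Z_\pm\}=\pm Z_0,\qquad[a_{[k]}^\pm,Z_0]=2Z_\pm .
\]
Since $S_{[k]}=a_{[k]}^+a_{[k]}^--h_{[k]}+\half$, it follows that
\begin{gather*}
[S_{[k]},Z_-]=Z_0a_{[k]}^-+Z_-,\qquad[S_{[k]},Z_+]=Z_0a_{[k]}^++Z_+,\\
[S_{[k]},Z_0]=2Z_+a_{[k]}^--2Z_-a_{[k]}^+-2Z_0 .
\end{gather*}
The operators $G=Z_-(a^-)^{-1}$, $G_0=Z_0$ and $G_+=Z_+a^-$ preserve $W^{(k)}$. On this space, let $z$ and $y$ denote left and right multiplication of an operator by $x_k$. Using \eqref{eq:AA} and the fact that $S_{[k]}$ anticommutes with $a_{[k]}^-$, the three commutators become
\begin{align}\label{eq:G}
G_0=(z+y-1)G,\qquad G_+=\half(z-y+2)G_0+(\lambda_k+\half-y)G
\end{align}
and $(z+y-1)G_+=(\lambda_k-\half+y)G_0$. Eliminating $G_0$ and $G_+$ gives
\begin{align}\label{eq:cubic}
(z+y-1)(z-y)(z+y+1)\,G=0 .
\end{align}
The roots of this cubic in $y$ are $\sigma_b(z)$, $b\in\{-,0,+\}$, where
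\[
\sigma_-(z)=1-z,\qquad\sigma_0(z)=z,\qquad\sigma_+(z)=-1-z .
\]
At $y=\sigma_b(z)$, the factors multiplying $G$ in the expressions \eqref{eq:G} of $G_0$ and $G_+$ are respectively $\varphi_b(z)$ and $\theta_b(z;\lambda_k)$, with
\begin{align}\label{eq:phi}
(\varphi_-,\varphi_0,\varphi_+)=(0,\,2z-1,\,-2),\qquad\theta_b(z;\lambda)=\lambda-\half+z-(2z+1)\delta_{b,+}.
\end{align}

\subsection{The difference equations}
Consider the linear system
\begin{align}\label{eq:system}
\sum_bc_{ab}=1,\qquad\sum_bc_{ab}\,\varphi_b(z)=\varphi_a(w),\qquad\sum_bc_{ab}\,\theta_b(z;\lambda+\mu+\half)=\theta_a(w;\lambda).
\end{align}
It is triangular once the first equation is used in the third, and it is non-singular for $4z^2\neq1$. With rows and columns in the order $-,0,+$, its solution $c_{ab}=c_{ab}(w,z;\mu)$ is
\begin{align}\label{eq:c}
(c_{ab})=\begin{pmatrix}
\dfrac{z+w-\mu-\frac32}{2z-1}&\dfrac{2z-2w+2\mu+1}{4z^2-1}&\dfrac{z-w+\mu+\frac12}{2z+1}\\[3mm]
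\dfrac{z-w-\mu-\frac12}{2z-1}&\dfrac{4zw+2\mu}{4z^2-1}&\dfrac{z-w+\mu+\frac12}{2z+1}\\[3mm]
\dfrac{z-w-\mu-\frac12}{2z-1}&\dfrac{2w-2z+2\mu+1}{4z^2-1}&\dfrac{z+w+\mu+\frac32}{2z+1}
\end{pmatrix}.
\end{align}
We claim that for $i\leq k\leq n$ and $f\in W^{(k)}$,
\begin{align}\label{eq:Gf}
(Gf)(x)=-\sum_{\gamma}\ \prod_{l=i+1}^kc_{\gamma_{l-1}\gamma_l}(x_{l-1},x_l;\mu_l)\ f(\sigma_\gamma x).
\end{align}
Here $\gamma_i=0$, the sum is over $\gamma_{i+1},\dots,\gamma_k\in\{-,0,+\}$, and $\sigma_\gamma$ replaces $x_l$ by $\sigma_{\gamma_l}(x_l)$ for $i<l\leq k$. By \eqref{eq:G}, $G_0f$ and $G_+f$ are then given by the same sum with the extra factors $\varphi_{\gamma_k}(x_k)$ and $\theta_{\gamma_k}(x_k;\lambda_k)$.

For $k=i$ one has $G=-R_I=-1$, as claimed. Assume the claim for $k-1$, and fix $g\in W^{(k-1)}$ and a generic point $x$. By \eqref{eq:cubic}, the linear form $q\mapsto G\big(q(x_k)g\big)(x)$ on polynomials $q$ in one variable vanishes on the multiples of a cubic with the simple roots $\sigma_b(x_k)$. It is therefore equal to $-\sum_b\beta_b\,q(\sigma_b(x_k))$ for some numbers $\beta_b$. Taking $q=1$ and using \eqref{eq:G}, the values of $-Gg$, $-G_0g$ and $-G_+g$ at $x$ are
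\[
\sum_b\beta_b,\qquad\sum_b\beta_b\,\varphi_b(x_k),\qquad\sum_b\beta_b\,\theta_b(x_k;\lambda_k).
\]
By the induction hypothesis, these values also equal
\[
\sum_a\beta'_a,\qquad\sum_a\beta'_a\,\varphi_a(x_{k-1}),\qquad\sum_a\beta'_a\,\theta_a(x_{k-1};\lambda_{k-1}),
\]
where $\beta'_a$ is the sum of the terms of $-Gg$ with $\gamma_{k-1}=a$. Since $\lambda_k=\lambda_{k-1}+\mu_k+\half$, the system \eqref{eq:system} gives $\beta_b=\sum_a\beta'_a\,c_{ab}(x_{k-1},x_k;\mu_k)$. The products $q(x_k)g$ span $W^{(k)}$, so \eqref{eq:Gf} follows.

For a triple $\kappa=(\kappa_-,\kappa_0,\kappa_+)$ of functions, define
\begin{align}
(\cL_i[\kappa]f)(x)=\sum_{\gamma_{i+1},\dots,\gamma_n}\kappa_{\gamma_n}(x_n)\prod_{l=i+1}^nc_{\gamma_{l-1}\gamma_l}(x_{l-1},x_l;\mu_l)\ f(\sigma_\gamma x),\qquad\gamma_i=0 .
\end{align}
On $W^{(n)}$ we have found $G=-\cL_i[1]$, $G_0=-\cL_i[\varphi]$ and $G_+=-\cL_i[\theta]$, with $\theta=\theta(\,\cdot\,;\lambda_n)$. Now $R_I=Z_0+2Q_I$. Moreover $Z_-$ anticommutes with $a^-$, so $a_I^+a_I^-=-Z_+Z_-=G_+G$, and $h_I=a_I^+a_I^-+\half-Q_IR_I$. The eigenvalues of $R_I$ and $h_I$ on $v_\m$ are $(-1)^{\bar m_i}$ and $\lambda_i-\bar m_i$. We arrive at the following statement.

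\begin{theorem}\label{thm:diff}
For all complex parameters and $1\leq i<n$, the operators
\[
R_{[i]}=2x_i-\cL_i[\varphi],\qquad h_{[i]}=\cL_i[\theta]\,\cL_i[1]+\half-x_iR_{[i]}
\]
preserve $\C[x_2,\dots,x_n]$, commute with one another, and satisfy
\[
R_{[i]}\cP_\m=(-1)^{\bar m_i}\cP_\m,\qquad h_{[i]}\cP_\m=(\lambda_i-\bar m_i)\,\cP_\m .
\]
Together with $Q_{[n]}=x_n$ and the scalars $h_{[n]}=\lambda_n$, $R_{[n]}=1$, $Q_1=s$ and $Q_k=-\mu_k$ $(k\geq2)$, they define a representation of $\cH_n$.
\end{theorem}

A product of two of the maps $\sigma_b$ sends $x$ to one of $x$, $1-x$, $-1-x$, $x+2$, $x-2$. The operator $h_{[i]}$ thus involves five points in each of the variables $x_{i+1},\dots,x_n$ and does not shift the others. For $n=2$ it gives the five-term equation of the dual $-1$ Hahn polynomials\cite{TVZ-Hahn,GVZ}. The five terms come from the product of two operators that involve only reflections.

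\section{Conclusion}
We have extended the relation between the dual $-1$ Hahn algebra and the Clebsch-Gordan problem of $sl_{-1}(2)$ to all finite products of irreducible weight modules. Whenever coupled vectors exist, sequential coupling labels them without ambiguity, and their components are given by dual $-1$ Hahn polynomials in one or several variables. For the other coupling schemes, Theorem~\ref{thm:one} locates exactly the parameters at which the labelling breaks down.

The treatment is algebraic. When the weight spaces are infinite-dimensional we have shown that there are no coupled vectors, but we have not considered spectral decompositions in a completion of $W$. The identification with a confluent DAHA has been obtained for two factors only, and it would be interesting to find its counterpart for $\cH_n$.

\end{document}
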